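\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hf}{\widehat{HF}}
\newcommand{\cf}{\widehat{CF}}
\newcommand{\Fmap}{\hat F}
\newcommand{\spc}{\operatorname{Spin}^c}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\alphas}{\boldsymbol{\alpha}}
\newcommand{\betas}{\boldsymbol{\beta}}
\newcommand{\gammas}{\boldsymbol{\gamma}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\tors}{\mathit{torsion}}

\begin{document}

\title{Hat Heegaard Floer cobordism maps from positive diagrams}
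\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipshitz, Manolescu and Wang proved that the rank of a cobordism map on hat
Heegaard Floer homology can be found combinatorially, provided that, modulo
torsion, each end carries all of the first homology of the cobordism. We give a
short proof of their theorem. After adding $S^1\times S^2$ summands, we represent
any collection of two-handles by a triple diagram in which the differentials count
rectangles and the cobordism map takes each generator to its nearest neighbor or
to zero.
\end{abstract}

\maketitle

\section{Introduction}

The hat version of the Heegaard Floer theory of Ozsv\'ath and Szab\'o
\cite{OS1,OS2,OS4} assigns a relatively graded vector space $\hf(Y,\s)$ to each
closed, connected, oriented $\spc$ three-manifold. A connected $\spc$ cobordism
$(W,\ttt)$ from $Y_0$ to $Y_3$ induces a map
\[
\Fmap_{W,\ttt}:\hf(Y_0,\ttt|_{Y_0})\to\hf(Y_3,\ttt|_{Y_3}).
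\]
The groups are defined by counting holomorphic disks, and the maps by counting
holomorphic triangles. Sarkar and Wang \cite{SW} made the groups combinatorial.
They counted the disks in \emph{nice} Heegaard diagrams, and gave an algorithm that
makes any diagram nice. Lipshitz, Manolescu and Wang \cite{LMW} then showed that the
rank of $\Fmap_{W,\ttt}$ is combinatorial in each relative grading, as long as both
$H_1(Y_0;\Z)$ and $H_1(Y_3;\Z)$ map onto $H_1(W;\Z)/\tors$.

The purpose of this paper is to give a simpler proof of that result
(Theorem~\ref{thm:main}). The original proof has two main parts. One is a
classification of the index zero holomorphic triangles in triple diagrams made of
bigons, triangles and rectangles; see also \cite{Sarkar}. The other is a six-step
procedure, with many cases, which builds such diagrams on top of the Sarkar--Wang
algorithm. We need neither part, and we do not use the Sarkar--Wang algorithm. From
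\cite{SW} we take only the count of disks in a nice diagram.

In outline, the argument is this. A two-handle replaces a beta curve by a gamma
curve that crosses it once. We arrange that the two curves run side by side near
the crossing, and that at both ends they part around the basepoint. Two
inequalities then confine the boundary of a nonnegative triangle to this stretch.
If the alpha and beta curves cut out only rectangles away from the basepoint, it
follows that only the obvious small triangles contribute. To obtain the rectangles,
we stabilize until all crossings have the same sign. In such a diagram any two
regions can be separated by a curve that cuts off only rectangles, so each region
can be given its own basepoint. All the two-handles are treated at once.

Several ingredients come from earlier work. Positive diagrams are due to
Montesinos, and the way we remove negative crossings is described by Hempel
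\cite{Hempel}. Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS1,OSS2} added curves and
basepoints to obtain diagrams whose unmarked regions are rectangles, using branched
covers and pants decompositions. Juh\'asz \cite{Juhasz} used nice diagrams to
exhibit one Floer complex inside another. The treatment of one- and three-handles
(Lemma~\ref{lem:onethree}) follows \cite{LMW}, and so does the adjacency argument in
Lemma~\ref{lem:admissible}; both are proved here. There are also algorithms that
compute more than we do, but they rest on much more theory: the link surgery formula
in \cite{MOT}, and bordered Floer homology in \cite{LOT,Cohen}. Triangle maps for
triple grids on the torus are computed in \cite{Mahkam}.

In Section~\ref{sec:triangles} we define \emph{plain} triple diagrams and find
their triangle maps. In Section~\ref{sec:construction} we construct them.
Section~\ref{sec:ranks} deals with general cobordisms and proves the theorem, and
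Section~\ref{sec:example} works out a small example. Floer groups, and the groups
$H_*(T^n)$, have coefficients in $\Z/2\Z$.

\section{Holomorphic triangles in plain triple diagrams}
\label{sec:triangles}

\subsection{Preliminaries}\label{sec:prelim}

Our diagrams lie on a closed oriented surface $\Sigma$ of genus $g$ and have one
basepoint $z$. A \emph{region} is a component of the complement of the curves under
discussion, and a \emph{domain} is an integer combination of regions. The
multiplicity of an oriented arc in $\partial D$ is the multiplicity of $D$ on its
left minus that on its right. We identify classes of Whitney disks and triangles
with their domains. The Maslov index $\mu$ is additive, and only nonnegative domains
have holomorphic representatives. A domain is \emph{periodic} if $n_z=0$ and its
boundary is a sum of whole curves. A diagram with no nonzero, nonnegative periodic
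domain is weakly admissible.

We use two results about disks. The first is Lipshitz's formula
\cite[Section 4]{Lipshitz} for $E\in\pi_2(\x,\y)$:
\begin{equation}\label{eq:index}
\mu(E)=e(E)+n_{\x}(E)+n_{\y}(E).
\end{equation}
Here the Euler measure $e$ is additive and vanishes on rectangles, and $n_{\x}(E)$
is the sum, over the points of $\x$, of the average of the four adjacent
multiplicities. The second is \cite[Theorems 3.3 and 3.4]{SW}. Suppose that a
Heegaard diagram is weakly admissible and that every region not containing $z$ is a
rectangle. Then an index one class $E\in\pi_2(\x,\y)$ with $n_z(E)=0$ contributes to
the differential exactly when it is an embedded rectangle with no point of $\x$ or
$\y$ in its interior.

Next we recall the two-handle maps from \cite[Section 4.1]{OS4}. A \emph{surgery
diagram} is a Heegaard diagram $(\Sigma,\alphas,\betas)$ for a three-manifold $Y$,
together with disjoint circles $\gamma_1,\dots,\gamma_l$ such that $\gamma_i$
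crosses $\beta_i$ at a single point $\theta_i$ and misses the other beta curves. It
represents the link $L\subset Y$ obtained by pushing the $\gamma_i$ into the beta
handlebody, with the framing given by $\Sigma$. Every framed link has such a diagram.

We call the curves $\beta_j$ with $j>l$ \emph{idle}. In a thin annulus $N_j$ around
each of them, missing $z$, draw a small translate $\gamma_j$ that crosses $\beta_j$
twice. Orient $\gamma_j$ parallel to $\beta_j$. Let $\theta_j$ be the crossing at
which $\beta_j\cdot\gamma_j=+1$, and let $\theta_j^-$ be the other one. The
difference of the two bigons in $N_j$ is a periodic domain $P_j$ of index zero, with
$\partial P_j=\gamma_j-\beta_j$.

The triple diagram $(\Sigma,\alphas,\betas,\gammas,z)$ is subordinate to a bouquet
for $L$, and $\Theta=\{\theta_1,\dots,\theta_g\}$ is the top generator of
$\cf(\betas,\gammas)$. The boundary of a triangle in $\pi_2(\x,\Theta,\y)$ runs along
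$\betas$ from $\Theta$ to $\x$, along $\alphas$ from $\x$ to $\y$, and along
$\gammas$ from $\y$ to $\Theta$. Let $\ttt$ be a $\spc$ structure on the cobordism
$W(L)$ obtained by attaching two-handles along $L$. If the triple diagram is weakly
admissible, then $\Fmap_{W(L),\ttt}$ is induced by the chain map
\[
f_{\ttt}(\x)=\sum_{\y}\
\sum_{\substack{\psi\in\pi_2(\x,\Theta,\y),\ \s_z(\psi)=\ttt\\
\mu(\psi)=n_z(\psi)=0}}\#\mathcal M(\psi)\,\y .
\]
Any two such diagrams give the same map on homology, up to isomorphisms that respect
the relative gradings and the $H_1$-actions.

\subsection{Plain diagrams}

\begin{definition}\label{def:plain}
A triple diagram as above is \emph{plain} if it has the following two properties.
\begin{enumerate}
\item[(a)] In each of $(\Sigma,\alphas,\betas)$ and $(\Sigma,\alphas,\gammas)$,
every region not containing $z$ is a rectangle.
\item[(b)] For $i\le l$, the point $\theta_i$ is the center of a square
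$N_i=[-1,1]^2$, disjoint from all other $N_j$, with oriented coordinates $(s,t)$.
The square meets $\betas$ in the segment $s=t/2$, meets $\gammas$ in the segment
$s=-t/2$, and meets $\alphas$ in horizontal segments with $0<|t|<1$. The points
$(0,\pm1)$ lie in the same region of the triple diagram as $z$.
\end{enumerate}
\end{definition}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}
\fill[black!15] (0,0)--(0.45,0.9)--(-0.45,0.9)--cycle;
\draw[gray] (-1.7,-1.7) rectangle (1.7,1.7);
\foreach \h in {-1.1,-0.5,0.9}{\draw[very thick] (-1.7,\h)--(1.7,\h);}
\draw (-0.85,-1.7)--(0.85,1.7) node[above]{$\beta_i$};
\draw[dashed] (0.85,-1.7)--(-0.85,1.7) node[above]{$\gamma_i$};
\node at (0,1.42){$z$}; \node at (0,-1.45){$z$};
\node[right] at (0.05,0){$\theta_i$};
\end{scope}
\begin{scope}[xshift=6.5cm]
\foreach \r in {0,60,120,180,240,300}{
 \begin{scope}[rotate=\r]
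 \draw[gray] (2,0.35)--(0.606,0.35);
 \draw[gray] (2,-0.35)--(0.606,-0.35);
 \draw[very thick] (1.5,-0.45)--(1.5,0.45);
 \end{scope}}
\foreach \r in {60,240}{
 \draw[rotate=\r,rounded corners] (2,0.18)--(0.312,0.18)--(1.156,1.642);}
\foreach \r in {0,180}{
 \draw[rotate=\r,dashed,rounded corners] (2,0.18)--(0.312,0.18)--(1.156,1.642);}
\node at (0,0){$p_i$};
\node at (0:2.65){$\beta_i^0$ out};  \node at (60:2.4){$\delta_i$ in};
\node at (120:2.4){$\gamma_i^0$ out}; \node at (180:2.6){$\beta_i^0$ in};
\node at (240:2.4){$\delta_i$ out};  \node at (300:2.4){$\gamma_i^0$ in};
\end{scope}
\end{tikzpicture}
\caption{{\bf The local pictures.} Alpha curves are thick, $\beta_i$ is thin and
$\gamma_i$ is dashed. Left: the square $N_i$, with a small triangle shaded. Right:
the central disk of the surface $S_i$ of Section~\ref{sec:construction}.}
\label{fig:local}
\end{figure}

See the left side of Figure~\ref{fig:local}. Fix a plain diagram. Call a generator of
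$\cf(\alphas,\betas)$ \emph{central} if its point on $\beta_i$ lies in $N_i$ for
every $i\le l$, and similarly for $\cf(\alphas,\gammas)$. Sliding each point along
its alpha arc, across $N_j$ from $\beta_j$ to $\gamma_j$, gives a bijection
$\x\mapsto\x'$ between the two sets of central generators. For central $\x$, each
$N_j$ with $1\le j\le g$ contains a small triangle between $\beta_j$ and $\gamma_j$,
whose corners are $\theta_j$, a point of $\x$ and a point of $\x'$. These triangles
are embedded and disjoint. Their sum $\psi_{\x}\in\pi_2(\x,\Theta,\x')$ therefore has
index zero and $\#\mathcal M(\psi_{\x})=1$, by the Riemann mapping theorem; compare
\cite[Section 9]{OS1}.

A \emph{sliver} is a region of the triple diagram that lies inside some $N_j$,
between $\beta_j$ and $\gamma_j$. The domains $\psi_{\x}$ and $P_j$ are combinations
of slivers. We record two facts about a domain $D\ge0$ with $n_z(D)=0$.

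First, for $i\le l$, orient $\beta_i$ and $\gamma_i$ upward in $N_i$. Let $b_i^+$ and
$b_i^-$ be the multiplicities of $\beta_i$ in $\partial D$ at the top and at the
bottom of the square, and define $c_i^\pm$ in the same way for $\gamma_i$. At the
top, the region of $z$ is on the left of $\beta_i$ and on the right of $\gamma_i$. At
the bottom the sides are reversed. Hence
\begin{equation}\label{eq:signs}
b_i^+\le 0\le b_i^-,\qquad c_i^-\le 0\le c_i^+ .
\end{equation}

Second, crossing a gamma edge of a sliver leads to a region that is not a sliver. So
every region of $(\Sigma,\alphas,\betas)$ contains a region of the triple diagram
that is not a sliver. It follows that
\begin{equation}\label{eq:sliver}
\text{if $\partial E\subset\alphas\cup\betas$ and $D-E$ is a combination of slivers,
then $E\ge0$ and $n_z(E)=0$.}
\end{equation}

\begin{lemma}\label{lem:admissible}
A plain diagram is weakly admissible.
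\end{lemma}

\begin{proof}
Let $D\ge0$ be periodic. Then $c_i^+=c_i^-$, so by \eqref{eq:signs} no $\gamma_i$
with $i\le l$ appears in $\partial D$. For suitable integers $m_j$, the domain
$E=D-\sum_{j>l}m_jP_j$ is thus periodic for $(\Sigma,\alphas,\betas)$, and $E\ge0$ by
\eqref{eq:sliver}.

In $(\Sigma,\alphas,\betas)$, each side of each alpha curve touches the region of
$z$. Otherwise the regions along that side would be rectangles. Their union would be
closed under crossing beta edges, so it would fill the connected surface
$\Sigma\setminus\alphas$ without containing $z$. The multiplicity of an alpha curve
in $\partial E$ is therefore both nonnegative and nonpositive. So $E$ is constant on
$\Sigma\setminus\betas$, and $E=0$. Finally, each $P_j$ takes both signs, so all the
$m_j$ vanish.
\end{proof}

\begin{prop}\label{prop:map}
In a plain diagram, $f_{\ttt}(\x)=\x'$ if $\x$ is central and
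$\s_z(\psi_{\x})=\ttt$. In all other cases $f_{\ttt}(\x)=0$.
\end{prop}

\begin{proof}
Let $D\in\pi_2(\x,\Theta,\y)$ satisfy $D\ge0$ and $\mu(D)=n_z(D)=0$. We must show
that $\x$ is central and $D=\psi_{\x}$.

Fix $i\le l$. The part of $\partial D$ on $\beta_i$ starts at $\theta_i$ and ends at
a point of $\x$. So $b_i^+-b_i^-$ is $0$ if that point lies in $N_i$, and $1$ if it
does not. By \eqref{eq:signs}, it lies in $N_i$. Similarly, $c_i^+-c_i^-$ is $0$ or
$-1$, according to whether the point of $\y$ on $\gamma_i$ lies in $N_i$ or not. By
\eqref{eq:signs} it does, and $c_i^\pm=0$. Thus $\x$ is central, $\y=\w'$ for a
central $\w$, and $\partial D$ avoids $\gamma_i\setminus N_i$.

The gamma part of $\partial(D-\psi_{\w})$ is a cycle, and we have just seen that it
vanishes on $\gamma_1,\dots,\gamma_l$. Hence, for suitable integers $m_j$,
\[
E=D-\psi_{\w}-\sum_{j>l}m_jP_j
\]
is a class in $\pi_2(\x,\w)$ for $(\Sigma,\alphas,\betas)$. It has index zero by
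additivity, and it is a nonnegative sum of rectangles by \eqref{eq:sliver}. Formula
\eqref{eq:index} gives $n_{\x}(E)+n_{\w}(E)=0$, so $E$ vanishes near every point of
$\x$ and $\w$. Each alpha or beta curve contains such points, and its multiplicity
in $\partial E$ can change only there. Therefore $\partial E=0$, which gives $E=0$ and
$\w=\x$. Near $\theta_j^-$ the domain $\psi_{\x}$ vanishes, while $P_j$ takes both
signs. Since $D\ge0$, all the $m_j$ are zero.
\end{proof}

\section{Plain diagrams for two-handle additions}
\label{sec:construction}

\subsection{A property of positive diagrams}

Let $A$ and $B$ be transverse, oriented, embedded multicurves in $\Sigma$. We call
the pair \emph{positive} if every curve of each family meets the other family, and
all crossings have the same sign. Along the boundary of each region, $A$-sides and
$B$-sides alternate. Suppose that some points are marked, at most one in each region.

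\begin{lemma}\label{lem:separate}
Let $(A,B)$ be positive, and let $p$ and $q$ be distinct marked points in a planar
component $Q$ of $\Sigma\setminus A$. One can construct an oriented circle
$C\subset Q$, separating $p$ from $q$ in $Q$, such that $(A\cup C,B)$ is positive and
$C$ meets each region in arcs parallel to $A$-sides, each of which cuts off an
unmarked rectangle.
\end{lemma}

\begin{proof}
Call an $A$-side of a region a \emph{floor} if the region lies on its left, and a
\emph{ceiling} otherwise. By positivity, every $B$-side joins a floor to a ceiling.
In the region of $p$, draw an arc parallel to each floor, connecting the midpoints of
the two adjacent $B$-sides. In every other region of $Q$, do the same for each
ceiling. Draw the arcs so that the rectangles they cut off are unmarked, and orient
each arc like the side that it follows.

Every $B$-side receives exactly one endpoint. So the arcs form an embedded oriented
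multicurve in $Q$, which crosses $B$ with the same sign as $A$ does. It divides $Q$
into a lower part, adjacent to the floors, and an upper part, adjacent to the
ceilings. The point $p$ is in the upper part and $q$ is in the lower part. A path from
$p$ to $q$ in $Q$ therefore crosses some component $C$ of the multicurve an odd number
of times. As $Q$ is planar, $C$ separates $p$ from $q$.
\end{proof}

The lemma holds equally with $A$ and $B$ exchanged. Note that adding $C$ leaves the
shape of each old region unchanged, and that all the new regions are rectangles.

\subsection{The construction}

\begin{prop}\label{prop:exists}
From a surgery diagram for a framed link $L\subset Y$, one can construct an integer
$k\ge0$ and a plain diagram for the same link in $Y\#^k(S^1\times S^2)$.
\end{prop}

The rest of this section is the proof. We will \emph{stabilize along an arc}
$a\subset\Sigma$, as follows. Attach a tube at the ends of $a$, and close up $a$
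through the tube to a circle $\hat a$. If $a$ misses the alpha curves, add $\hat a$ as
an alpha curve and the belt circle of the tube as an idle beta curve. If instead $a$
misses the beta and gamma curves, add $\hat a$ as an idle beta curve and the belt
circle as an alpha curve. In both cases we have introduced a cancelling pair of
handles away from $L$, so the diagram still represents $(Y,L)$.

\subsection*{Step 1. A third curve through each crossing}

Rename the given curves $\beta_i,\gamma_i$ ($i\le l$) as $\beta_i^0,\gamma_i^0$, and
call their crossing $p_i$. Orient them so that $\beta_i^0\cdot\gamma_i^0=+1$. Near
$p_i$, attach a tube with one foot between the two outgoing rays and the other
between the two incoming rays. Let $\delta_i$ be the circle that passes through $p_i$
and over the tube. Orient it so that the six rays at $p_i$, read counterclockwise, are
\begin{equation}\label{eq:order}
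\beta_i^0\text{ out},\quad \delta_i\text{ in},\quad \gamma_i^0\text{ out},\quad
\beta_i^0\text{ in},\quad \delta_i\text{ out},\quad \gamma_i^0\text{ in}.
\end{equation}
A thin neighborhood $S_i$ of $\beta_i^0\cup\gamma_i^0\cup\delta_i$ is a disk with
three bands attached. From \eqref{eq:order}, it has two boundary circles $\sigma_i$
and $\sigma_i'$, so it is a torus with two holes. Each boundary circle runs once along
every band, and can be oriented to agree with all three cores.

Add $\sigma_i$ as an idle beta curve and the belt circle of the tube as an alpha
curve. This is a stabilization along the part of $\sigma_i$ outside the tube. The
curves $\delta_i$ and $\sigma_i'$ are not yet part of the diagram.

\subsection*{Step 2. Making the crossings positive}

Let $A$ consist of the alpha curves, and let $B$ consist of the idle beta curves and
the $\sigma_i'$. Orient $\sigma_i$ and $\sigma_i'$ as above, and the other curves
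arbitrarily. The alpha curves meet $S_i$ in arcs that cut across the bands. After
finger moves of the alpha curves that keep this property, we may assume that every
curve of $A$ meets $B$, and that $A$ crosses every band and every curve of $B$.

Suppose that $\alpha_j$ crosses a band, or a curve of $B$ other than the $\sigma_i$ and
$\sigma_i'$, negatively. Stabilize along a short arc $a$ parallel to $\alpha_j$ that
makes the same crossing. Then slide $\alpha_j$ over the new alpha curve $\hat a$, so
that $\alpha_j$ goes through the tube instead of making the crossing. Orient $\hat a$
parallel to $\alpha_j$ in the tube. Along $a$ it then runs against the old direction
of $\alpha_j$, so its crossing there is positive. Orient the belt circle so that
$\alpha_j$ and $\hat a$ both cross it positively.

Once this has been done at every negative crossing, the pair $(A,B)$ is positive and
every band is still crossed. Thus $A$ cuts $S_i$ into rectangles and one twelve-sided
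region, which contains $p_i$.

\subsection*{Step 3. Separating the regions}

Mark the points $p_i$, and one point in each region of $(A,B)$ outside the $S_i$. Call
the marked points $z_0,\dots,z_k$. All unmarked regions are rectangles.

The surface $\Sigma\setminus A$ is planar. The components of $\Sigma\setminus B$ other
than the $S_i$ are planar too, because they miss all the beta curves. Each $S_i$
contains exactly one marked point, and every other component contains at least one.
Enlarge $A$, and then $B$, by repeated use of Lemma~\ref{lem:separate}, until each
component of $\Sigma\setminus A$ and of $\Sigma\setminus B$ contains exactly one marked
point. The unmarked regions are still rectangles. The new curves of $B$ miss the
$S_i$, and the new curves of $A$ meet them only in further arcs across the bands.

\subsection*{Step 4. The surgery curves and the basepoint}

Erase $\beta_i^0$ and $\gamma_i^0$, keeping their bands. In $S_i$ draw two circles:
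$\beta_i$, which runs along the bands of $\gamma_i^0$ and $\delta_i$, and $\gamma_i$,
which runs along the bands of $\beta_i^0$ and $\delta_i$. By \eqref{eq:order}, each of
them can pass through the central disk in two arcs that join neighboring rays and
follow $\partial S_i$; see the right side of Figure~\ref{fig:local}. Either circle
cuts only rectangles off the regions of $(A,B)$.

Regard the band of $\delta_i$ as pointing upward. By \eqref{eq:order}, $\beta_i$
enters it on the left and leaves on the right, and $\gamma_i$ does the opposite. Let
them cross once, in this band. At both ends of the band, the space between them opens
into the part of the central disk that contains $p_i$.

Finally, for $j=1,\dots,k$, attach a tube from $z_j$ to a point near $z_0$, and put
$z=z_0$. Take $A$ as the alpha curves, and $\beta_1,\dots,\beta_l$ together with $B$ as
the beta curves; the curves of $B$ are idle. Complete $\gamma_1,\dots,\gamma_l$ by
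translates of the idle curves, as in Section~\ref{sec:prelim}. The marked regions have
merged into the region of $z$, so Definition~\ref{def:plain}(a) holds. So does (b),
with $N_i$ a slightly narrowed copy of the band of $\delta_i$.

It remains to identify what the diagram represents. Let $Y=U_\alpha\cup U_\beta$ be the
Heegaard splitting at the end of Step 2. The circles added since then to $A$ are
disjoint from the alpha curves of that splitting, so all of $A$ bounds disks in
$U_\alpha$. Similarly, all of $B$ bounds disks in $U_\beta\setminus L$. The disks
bounded by $\sigma_i$ and $\sigma_i'$ cut off a solid torus around the $i$th component
of $L$, with meridian $\beta_i^0$ and framing curve $\gamma_i^0$. In $H_1(S_i;\Z)$ we
have
\[
[\beta_i]=[\sigma_i]-[\beta_i^0],\qquad [\gamma_i]=[\sigma_i]-[\gamma_i^0].
\]
Hence $\beta_i$ and $\gamma_i$ are again a meridian and a framing curve of this solid
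torus.

The disks for $A$, and those for $B\cup\beta_1\cup\dots\cup\beta_l$, therefore cut the
two handlebodies into balls, each with exactly one marked point on its boundary.
Attaching the last $k$ tubes amounts to removing small balls in $Y\setminus L$ around
their feet and gluing the boundary spheres in pairs. This turns $Y$ into
$Y\#^k(S^1\times S^2)$, and on each side of $\Sigma$ it joins the $k+1$ balls into one.
So we have a surgery diagram for $L\subset Y\#^k(S^1\times S^2)$. \qed

\medskip
For later use, choose disjoint arcs in $\Sigma$ joining the two feet of each of the
last $k$ tubes. They fix the connected sum decomposition. Closed up through the tubes,
they give circles $\epsilon_1,\dots,\epsilon_k$ on the Heegaard surface that generate
the first homology of the new summands.

\section{Computing the ranks}
\label{sec:ranks}

\subsection{The action of $H_1$}

The exterior algebra on $H_1(Y;\Z)/\tors$ acts on $\hf(Y,\s)$, with each class of $H_1$
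lowering the degree by one \cite[Section 4.2.5]{OS1}, \cite[Section 8.1]{Lipshitz}. A
circle $\zeta\subset\Sigma$ acts by the same sum as the differential, except that each
disk is weighted by the intersection number of $\zeta$ with the alpha part of its
boundary. In a plain diagram this is again a count of rectangles.

We need two standard properties. Let $V$ be a two-handle cobordism from $Y_1$ to $Y_2$.
If $\zeta_1\in H_1(Y_1;\Z)$ and $\zeta_2\in H_1(Y_2;\Z)$ have the same image in
$H_1(V;\Z)/\tors$, then
\begin{equation}\label{eq:equivariant}
\Fmap_{V,\ttt}(\zeta_1\cdot x)=\zeta_2\cdot\Fmap_{V,\ttt}(x);
\end{equation}
see \cite{OS4} and \cite[Section 2]{OSabs}. Next, if $\s^\#$ is the extension of $\s$
that is torsion on the new summands, then
\begin{equation}\label{eq:kunneth}
\hf\bigl(Y\#^n(S^1\times S^2),\s^\#\bigr)\cong\hf(Y,\s)\otimes H_*(T^n)
\end{equation}
by \cite[Theorem 1.5]{OS2}. Here $H_1(Y;\Z)$ acts on the first factor. The circles
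$\epsilon_1,\dots,\epsilon_n$ of the summands act on the second, which is the free
module over their exterior algebra on the top class $\omega_+$. We write
$\epsilon_I=\prod_{j\in I}\epsilon_j$ and
$\omega_-=\epsilon_1\cdots\epsilon_n\cdot\omega_+$. We grade \eqref{eq:kunneth} by
giving $\omega_+$ degree zero.

\subsection{One- and three-handles}

Order the handles of a cobordism $W$ from $Y_0$ to $Y_3$ by index, so that
\[
W=W_1\cup_{Y_1}W_2\cup_{Y_2}W_3,\qquad
Y_1=Y_0\#^n(S^1\times S^2),\qquad Y_2=Y_3\#^m(S^1\times S^2),
\]
where $W_r$ consists of $r$-handles. Fix $\ttt$, and omit its restrictions from the
notation. By definition \cite[Section 4]{OS4}, $\Fmap_{W,\ttt}=F_3F_2F_1$, where $F_2$
is the two-handle map and, in terms of \eqref{eq:kunneth},
\[
F_1(x)=x\otimes\omega_+,\qquad F_3(x\otimes\omega_-)=x,\qquad
F_3(x\otimes\epsilon_I\omega_+)=0\ \text{ for }|I|<m .
\]

\begin{lemma}\label{lem:onethree}
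Suppose that $H_1(Y_0;\Z)$ and $H_1(Y_3;\Z)$ both map onto $H_1(W;\Z)/\tors$. Then for
every $i$, the rank of $\Fmap_{W,\ttt}$ on $\hf_i(Y_0)$ equals the rank of $F_2$ on
$\hf_i(Y_1)$.
\end{lemma}

\begin{proof}
We obtain $W$ from $W_2$ by attaching three-handles on both sides, so
$H_1(W_2;\Z)=H_1(W;\Z)$. For each circle $\epsilon_j$ in $Y_1$, choose
$\zeta_j\in H_1(Y_0;\Z)\subset H_1(Y_1;\Z)$ with the same image in $H_1(W_2;\Z)/\tors$.
By \eqref{eq:equivariant}, $F_2\circ(\epsilon_j-\zeta_j)=0$. The actions commute, so
\[
F_2(\epsilon_I\cdot F_1x)=F_2(\zeta_I\cdot F_1x)=F_2F_1(\zeta_I\cdot x).
\]
The elements $\epsilon_I\cdot F_1x$ with $x\in\hf_{i+|I|}(Y_0)$ span $\hf_i(Y_1)$, and
for these $\zeta_I\cdot x$ has degree $i$. Hence $F_2(\hf_i(Y_1))=F_2F_1(\hf_i(Y_0))$.

It now suffices to show that $F_3$ is injective on the image of $F_2$. For each circle
$\epsilon_j$ in $Y_2$, choose $\zeta_j\in H_1(Y_3;\Z)\subset H_1(Y_2;\Z)$ in the same
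way. By \eqref{eq:equivariant}, $\epsilon_j-\zeta_j$ kills the image of $F_2$. If $y$
lies in this image and $F_3y=0$, then
\[
F_3(\epsilon_I\cdot y)=F_3(\zeta_I\cdot y)=\zeta_I\cdot F_3y=0\qquad\text{for all }I .
\]
The elements $F_3(\epsilon_I\cdot y)$ are the coefficients of $y$ in the standard basis
of $H_*(T^m)$, so $y=0$.
\end{proof}

\subsection{Two-handles}

Let $L\subset Y_1$ be the attaching link of $W_2$, and let $k$ be given by
Proposition~\ref{prop:exists}. Surgery on $L$ in $Y_1^\#=Y_1\#^k(S^1\times S^2)$ gives a
cobordism $W_2^\#$ to $Y_2\#^k(S^1\times S^2)$. Let $\ttt^\#$ be the extension of
$\ttt|_{W_2}$ that is torsion on the new summands, and let $F_2^\#$ be the induced map.
Under \eqref{eq:kunneth},
\begin{equation}\label{eq:tensor}
F_2^\#=F_2\otimes\mathrm{id}.
\end{equation}
To see this, compute $F_2^\#$ from another diagram. Take any weakly admissible triple
diagram for $L\subset Y_1$, and form its connected sum at $z$ with $k$ standard tori,
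each carrying three isotopic curves that meet pairwise in two points. The domains being
counted avoid $z$, so the map is a tensor product. On each torus it counts two small
triangles and is the identity.

\subsection{The main theorem}

\begin{theorem}[Lipshitz--Manolescu--Wang]\label{thm:main}
Let $(W,\ttt)$ be a $\spc$ cobordism from $Y_0$ to $Y_3$ such that both maps
\[
H_1(Y_0;\Z)/\tors\longrightarrow H_1(W;\Z)/\tors\longleftarrow H_1(Y_3;\Z)/\tors
\]
are surjective. Then, for every relative grading $i$, the rank of
\[
\Fmap_{W,\ttt}:\hf_i(Y_0,\ttt|_{Y_0})\to\hf_*(Y_3,\ttt|_{Y_3})
\]
can be computed combinatorially.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:exists} to the attaching link of the two-handles. Let
$\epsilon=\epsilon_1\cdots\epsilon_k$ be the product of the actions of the new circles
on $\hf(Y_1^\#)=\hf(Y_1)\otimes H_*(T^k)$. It sends $x\otimes\omega_+$ to
$x\otimes\omega_-$, and kills $x\otimes\epsilon_I\omega_+$ for $I\ne\emptyset$. By
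\eqref{eq:tensor},
\[
F_2^\#\bigl(\epsilon\cdot\hf_i(Y_1^\#)\bigr)=F_2\bigl(\hf_i(Y_1)\bigr)\otimes\omega_- .
\]
By Lemma~\ref{lem:onethree}, the rank we want is therefore the rank of
$F_2^\#\circ\epsilon$ on $\hf_i(Y_1^\#)$.

This rank can be read off from the plain diagram, which is weakly admissible by
Lemma~\ref{lem:admissible}. The two differentials and the actions of the $\epsilon_j$
count empty rectangles. The relative grading is given by \eqref{eq:index}. By
Proposition~\ref{prop:map}, $F_2^\#$ is induced by the map that sends $\x$ to $\x'$ if
$\x$ is central and $\s_z(\psi_{\x})=\ttt^\#$, and to zero otherwise. The $\spc$
structure $\s_z(\psi_{\x})$ is defined by an explicit plane field
\cite[Section 8.1]{OS1}, so comparing it with $\ttt^\#$ is a finite computation in
$H^2(W_2^\#;\Z)$. What remains is linear algebra over $\Z/2\Z$.
\end{proof}

\begin{remark}
The total rank is simply $2^{-k}$ times that of $F_2^\#$. The operator $\epsilon$ serves
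to separate the gradings, which may be cyclic. In the same way, the rank on
$\hf_i(Y_1^\#)$ of the product of all $n+k$ circle actions is the dimension of
$\hf_i(Y_0)$. Also, $\s_z(\psi_{\x})=\s_z(\psi_{\w})$ exactly when $\psi_{\x}-\psi_{\w}$
is a sum of Whitney disks for the three pairs of curve systems
\cite[Proposition 8.5]{OS1}. So the central generators can be sorted by $\spc$ structure
by solving linear equations, and one diagram serves for every $\ttt$.
\end{remark}

\section{An example}
\label{sec:example}

Consider the $(-1)$-framed unknot in $S^3$. It has a genus one surgery diagram in which
$\alpha_1$ crosses each of $\beta_1^0$ and $\gamma_1^0$ once, positively. Step 1 adds a
curve $\alpha_2$, and Step 2 is not needed. The complement of $S_1$ is an annulus made of
three rectangles, and it is enough to mark one of them, next to $\alpha_2$. Step 3 then
adds only a parallel copy of $\alpha_2$, and $k=1$.

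Each complex has ten generators, of which eight are central. With suitable labels,
$\cf(\alphas,\betas)$ has central generators $a_1,\dots,a_4,b_1,\dots,b_4$ and two others
$u,v$. Its nonzero differentials are
\begin{gather*}
\partial a_1=a_3+a_4,\qquad \partial a_2=a_3+a_4+u,\qquad
\partial b_1=b_3+b_4,\qquad \partial b_2=b_3+b_4+u,\\
\partial a_3=\partial a_4=\partial b_3=\partial b_4=v .
\end{gather*}
The complex $\cf(\alphas,\gammas)$ has noncentral generators $q,r$, and its nonzero
differentials are
\begin{gather*}
\partial a_1'=\partial a_2'=a_3'+a_4',\qquad
\partial b_1'=\partial b_2'=b_3'+b_4',\\
\partial q=a_1'+a_2'+b_1'+b_2',\qquad \partial r=a_3'+b_4' .
\end{gather*}
The small triangles of the $a_j$ represent one $\spc$ structure, and those of the $b_j$
represent another. For the first, the map sends $a_j$ to $a_j'$ and kills the other
generators. On homology it takes the basis $a_1+a_2+b_1+b_2$, $a_3+b_3$ to the basis
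$a_1'+a_2'$, $a_3'$. The second gives an isomorphism in the same way. Thus
$\Fmap_{W,\ttt}$ has rank one for exactly two $\spc$ structures and vanishes for the
rest, in agreement with the blow-up formula of \cite{OS4}.

\end{document}
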